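# Canonical Modules of Finite Gorenstein Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tavanfar and Tousi asked whether a local ring whose canonical module has finite Gorenstein dimension must be quasi-Gorenstein. We prove that the answer is yes for every local ring containing a field of characteristic 0 or 2, and for every F-pure ring. For these rings, quasi-Gorensteinness is therefore equivalent to finiteness of the Gorenstein injective dimension of the top local cohomology module. In odd characteristic $p$ we show that the only possible obstruction is a line bundle of $p$-power order.

*Mathematics Subject Classification.* 13H10, 13D05, 13D45, 13A35.

*Key words and phrases.* Canonical module, G-dimension, local cohomology, local Picard group, quasi-Gorenstein ring.

## 1. Introduction

All rings in this paper are commutative. We write $(R,\mathfrak m,k)$ for a Noetherian local ring, $d$ for its dimension and $U$ for its punctured spectrum. A canonical module of $R$ is a finitely generated module $\omega$ whose Matlis dual is $H^d_{\mathfrak m}(R)$. The ring is *quasi-Gorenstein* if $R$ is a canonical module of itself.

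Aoyama [1] proved that a canonical module of finite projective dimension is free. Equivalently, $R$ is quasi-Gorenstein as soon as $H^d_{\mathfrak m}(R)$ has finite injective dimension. For Cohen–Macaulay rings these statements remain true with Gorenstein homological dimensions in place of the classical ones; see [6], [14] and [18]. Related criteria, in terms of torsionfreeness of $\omega$, appear in [7].

Without the Cohen–Macaulay hypothesis, Tavanfar and Tousi [17, Theorem 4.5] showed that $R$ is quasi-Gorenstein if $\operatorname{Gdim}\omega<\infty$ and $\operatorname{Ext}^i_R(\omega,\omega)=0$ for $1\le i\le\operatorname{depth}\omega$. They asked whether the second condition can be dropped [17, Questions 4.7 and 4.8].

A reflexive module of rank one and finite projective dimension is free because it has a determinant. There is no such argument for finite G-dimension: every finitely generated module over a Gorenstein ring has finite G-dimension, and the class group of such a ring need not vanish. A proof must therefore use that the module is canonical. Our main result answers both questions in two characteristics, with no further assumption on the ring.

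**Theorem 1.1.** (See Theorems 4.1 and 5.2) *Suppose that $R$ contains a field of characteristic $0$ or $2$ and has a canonical module of finite G-dimension. Then $R$ is quasi-Gorenstein.*

The characteristic zero case is deduced from the following result, applied at two different primes.

**Theorem 1.2.** (See Lemma 2.4 and Theorem 3.4) *Suppose that $R$ has prime characteristic $p$, has a dualizing complex, and is quasi-Gorenstein on $U$. If $\operatorname{Gdim}\omega<\infty$, then the order of $\omega|_U$ in $\operatorname{Pic}U$ is a power of $p$.*

We obtain the Gorenstein injective form of Aoyama's theorem.

**Theorem 1.3.** (See Theorem 6.1) *Suppose that $R$ contains a field of characteristic $0$ or $2$, or is F-pure. Then $R$ is quasi-Gorenstein if and only if $H^d_{\mathfrak m}(R)$ has finite Gorenstein injective dimension.*

We do not settle the question for arbitrary rings of odd or mixed characteristic; see Question 6.3.

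The starting point is that finite G-dimension makes the natural map from $\omega$ to the dualizing complex factor through a perfect complex (Section 2). Over a suitable finite cover, this factorization produces an idempotent, and its image has a determinant (Section 3). Sections 4 and 5 treat characteristics two and zero, and Section 6 collects the resulting characterizations.

The plan of controlling a local Picard group up to $p$-torsion by big Cohen–Macaulay algebras, and then passing to characteristic zero, follows Bhatt and de Jong [3]. Their work was applied to the deformation of quasi-Gorenstein rings in [16]. The lifting argument in Section 5 is Grothendieck's [9].

## 2. Canonical modules and perfect complexes

Complexes are indexed cohomologically. Morphisms and tensor products of complexes are taken in the derived category. For a finitely generated module $Y$ we put $\operatorname{codim}Y=d-\dim Y$, with $\operatorname{codim}0=\infty$.

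**Reminder 2.1.**

(i) If $R$ has a dualizing complex $D$, we shift it so that its lowest cohomology is in degree $0$. Then $\omega=H^0(D)$, and there is a natural map $\iota:\omega\to D$. Put $X^\dagger=\operatorname{RHom}(X,D)$. By local duality, $H^j(D)=0$ for $j>d-\operatorname{depth}R$, and $\operatorname{Ext}^i(Y,D)=0$ for $i<\operatorname{codim}Y$.

(ii) Call a bounded above complex $X$ with finitely generated cohomology *thin* if $\operatorname{codim}H^j(X)\ge j+2$ for all $j\ge1$. The complex $D$ is thin if and only if $R$ satisfies $S_2$. In that case $R$ is equidimensional and $\omega$ is a faithful $S_2$ module. Moreover $\omega^\dagger$ is thin, and $H^0(\omega^\dagger)$ is free with basis $\iota$. See [2] and [15].

(iii) By Hartshorne's theorem [10], any two irreducible components of the spectrum of an $S_2$ local ring are joined by a chain of components in which consecutive members share a prime of height at most one.

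(iv) A nonzero finitely generated module $M$ has finite G-dimension if and only if $G=\operatorname{RHom}(M,R)$ is bounded and the biduality map $M\to\operatorname{RHom}(G,R)$ is an isomorphism. In that case
$$\operatorname{Gdim}M=\sup\{i:H^i(G)\ne0\}=\operatorname{depth}R-\operatorname{depth}M.$$
Finite G-dimension is preserved by localization and by flat local extension. A Cohen–Macaulay ring with a canonical module of finite G-dimension is Gorenstein. See [6].

(v) There is a flat local map $R\to R'$ such that $R'$ is complete, $\mathfrak mR'$ is its maximal ideal, and its residue field is algebraically closed. It carries a dualizing complex to a dualizing complex, and a canonical module to a canonical module.

(vi) Let $Z$ be a complete local domain of characteristic $p$, and let $Z^+$ be its integral closure in an algebraic closure of its fraction field. Then $Z^+$ has a unique maximal ideal. By Hochster and Huneke [11], every system of parameters of $Z$ is a regular sequence on $Z^+$.

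**Lemma 2.2.** *Let $X$ be thin. Let $N$ be a complex without negative cohomology such that $\operatorname{Ext}^i(Y,N)=0$ whenever $Y$ is finitely generated and $i<\operatorname{codim}Y$. Then the map*
$$\operatorname{Hom}(X,N)\to\operatorname{Hom}_R(H^0(X),H^0(N))$$
*is bijective.*

*Proof.* For $j\ge1$ we have $\operatorname{Ext}^j(H^j(X),N)=0=\operatorname{Ext}^{j+1}(H^j(X),N)$. Hence there are no nonzero maps from $\tau_{\ge1}X$ to $N$ or to $N[1]$. It follows that
$$\operatorname{Hom}(X,N)=\operatorname{Hom}(\tau_{\le0}X,N)=\operatorname{Hom}_R(H^0(X),H^0(N)).\qquad\square$$

**Definition and Remark 2.3.** We call $R$ *critical* if it has a dualizing complex, satisfies $S_2$, has dimension $d\ge3$, and $L=\omega|_U$ is a line bundle. Then $\Gamma(U,\mathcal O)=R$ and $\Gamma(U,L)=\omega$. Thus a critical ring is quasi-Gorenstein exactly when $L$ is trivial.

Let $0\le g\le d-3$. A critical ring *satisfies* $(\mathrm P_g)$ if $\iota$ factors as
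$$\omega\xrightarrow{\ a\ }Q\xrightarrow{\ b\ }D,$$
where $Q$ is a bounded complex of finite free modules with $Q^i=0$ for $i<-g$.

Both conditions pass to the ring $R'$ of Reminder 2.1(v). The bundle $L^n$ is trivial exactly when $\Gamma(U,L^n)$ is free of rank one, and this module commutes with flat base change. So triviality of $L^n$ can be tested over $R'$.

**Lemma 2.4.** *Suppose that $R$ has a dualizing complex and $\operatorname{Gdim}\omega<\infty$. Then $R$ satisfies $S_2$. If $\mathfrak p$ is minimal among the primes at which $R$ is not quasi-Gorenstein, then $R_{\mathfrak p}$ is critical and satisfies $(\mathrm P_g)$, where*
$$g=\operatorname{Gdim}\omega_{\mathfrak p}\le\operatorname{depth}R_{\mathfrak p}-2.$$

*Proof.* The first assertion is contained in the proof of [17, Theorem 4.5]. For $\mathfrak q\in\operatorname{Supp}\omega$ we have
$$\operatorname{depth}R_{\mathfrak q}\ge\operatorname{depth}\omega_{\mathfrak q}\ge\min(2,\dim R_{\mathfrak q}),$$
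and [2, Proposition 1.2] then shows that $R$ satisfies $S_2$.

For the second, replace $R$ by $R_{\mathfrak p}$. By Reminder 2.1(iv), $R$ is not Cohen–Macaulay, so $2\le\operatorname{depth}R\le d-1$. Thus $R$ is critical. Since $\operatorname{depth}\omega\ge2$, we get $g\le\operatorname{depth}R-2\le d-3$.

Represent $\operatorname{RHom}(\omega,R)$ by a complex $F$ of finite free modules with $F^i=0$ for $i>g$. By biduality, $\omega$ is represented by $F^*=\operatorname{Hom}_R(F,R)$, which lives in degrees $\ge-g$. Represent $D$ by a complex of injective modules in degrees $0,\dots,d$. Then $\iota$ is given by a chain map $F^*\to D$. It kills the subcomplex formed by the terms of degree greater than $d$, and we take $Q$ to be the quotient. $\square$

## 3. The canonical line bundle in prime characteristic

In this section $R$ is a critical ring of characteristic $p$ satisfying $(\mathrm P_g)$. By Definition and Remark 2.3, in proving that a power of $L$ is trivial we may assume that $R$ is complete and $k$ is algebraically closed. We do so throughout.

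For a prime $\mathfrak q\ne\mathfrak m$, put $B_{\mathfrak q}=(R/\mathfrak q)^+$. Its maximal ideal is denoted by $\mathfrak n_{\mathfrak q}$, and its residue field is $k$. For an $R$-algebra $B$, we write $U_B$ and $L_B$ for the pullbacks of $U$ and $L$.

Let $P$ be a minimal prime. The annihilator of a module of codimension $c$ contains $c$ elements of a system of parameters, and these form a regular sequence on $B_P$. So Lemma 2.2 applies with $N=B_P$.

**Lemma 3.1.** *For each minimal prime $P$ there is a finite extension $R/P\subseteq S_P\subseteq B_P$ such that $L_{S_P}$ is trivial.*

*Proof.* By Lemma 2.2 there is a map $\rho:\omega^\dagger\to B_P$ with $\rho(\iota)=1$. The complex $\omega^\dagger$ is bounded with finitely generated cohomology, so $\operatorname{Hom}(\omega^\dagger,-)$ commutes with filtered colimits of modules. Hence $\rho$ factors through a finite extension $S\subseteq B_P$ of $R/P$. The ring $S$ is complete and local.

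The composite
$$Q^*\otimes Q\xrightarrow{1\otimes b}Q^*\otimes D=Q^\dagger\xrightarrow{a^\dagger}\omega^\dagger\xrightarrow{\rho}S$$
defines an endomorphism $\theta$ of the perfect $S$-complex $Q\otimes S$.

On $U$ we have $D=L\otimes\omega^\dagger$. Let $\beta:Q\otimes S\to L_S$ be the map on $U_S$ induced by $(1\otimes\rho)b$. Then $\theta=(a\otimes1)\beta$ on $U_S$. Since $ba=\iota$ and $\rho(\iota)=1$, the composite $\beta(a\otimes1)$ is the identity of $L_S$. Therefore $\theta$ restricts on $U_S$ to an idempotent with image $L_S$.

In particular, $\theta(1-\theta)$ is killed by a power of $\mathfrak m$. The commutative subalgebra $S[\theta]$ of $\operatorname{End}(Q\otimes S)$ is finite over $S$, so it is a product of local rings. Let $e$ be the sum of the identity elements of the factors in which $\theta$ is a unit. In those factors $1-\theta$ is $\mathfrak m$-torsion. In the other factors $1-\theta$ is a unit, so $\theta$ is $\mathfrak m$-torsion. Thus $e-\theta$ is $\mathfrak m$-torsion.

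The idempotent $e$ splits off a perfect $S$-complex $Q'$. Locally on $U_S$ we have $e=\theta$, so the composite $L_S\to Q\otimes S\to Q'$ is an isomorphism on $U_S$. Taking determinants [12] gives $L_S\cong(\det Q')|_{U_S}$. This bundle is trivial because $S$ is local. $\square$

To descend these trivializations, we need to assign them a value at the closed point, where $L$ is not defined. The complex $Q$ provides one.

Let $\mathfrak q$ have height at most one, and put $B=B_{\mathfrak q}$. Then $H^i_{\mathfrak m}(B)=0$ for $i<d-1$. Hence $H^i_{\mathfrak m}(Q\otimes B)=0$ for $i<d-1-g$, and in particular for $i\le1$. Consequently
$$\Gamma(U_B,\mathcal O)=B,\qquad H^0(U_B,Q\otimes B)=H^0(Q\otimes B).$$
So $a$ induces a $B$-linear map $v$, whose reduction we denote by $\bar v$:
$$v:\Gamma(U_B,L_B)\to H^0(Q\otimes B),\qquad \bar v:\Gamma(U_B,L_B)\to H^0(Q\otimes k).$$
These maps are compatible with every $R$-algebra homomorphism $B_P\to B_{\mathfrak q}$.

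**Lemma 3.2.** *Let $P$ be a minimal prime, and let $u$ be a generator of $L_{B_P}$. There is a map $\psi:D\to B_P$ with $\psi\iota(s)=s/u$ for all $s\in\omega$. The composite $\bar\psi:D\to B_P\to k$ is nonzero, and $\bar v(u)\ne0$.*

*Proof.* The function $s/u$ lies in $\Gamma(U_{B_P},\mathcal O)=B_P$, so $\psi$ exists by Lemma 2.2. The map $Q\otimes B_P\to B_P$ induced by $\psi b$ sends $v(u)$ to $1$, as one checks on $U_{B_P}$ using $ba=\iota$. Reduction modulo $\mathfrak n_P$ gives $(\bar\psi b)(\bar v(u))=1$, which proves both assertions. $\square$

**Corollary 3.3.** *If $g=0$, then $L$ is trivial.*

*Proof.* For each minimal prime $P$, choose a generator $u_P$ of $L_{B_P}$. Since $Q^{-1}=0$, the class $v(u_P)$ is an element of $Q^0\otimes B_P$, and its image in $Q^0\otimes k$ is nonzero. As $k$ is infinite, there is a linear form $f:Q^0\to R$ whose reduction is nonzero on all these images.

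The form $f$ is a chain map $Q\to R$. The map $fa:L\to\mathcal O_U$ sends each $u_P$ to a unit of $B_P$. The schemes $U_{B_P}$ jointly surject onto $U$, so $fa$ is an isomorphism. $\square$

**Theorem 3.4.** *There is a power $q$ of $p$ such that $L^q$ is trivial.*

*Proof.* For each minimal prime $P$, choose $S_P$ as in Lemma 3.1 and a generator $u_P$ of $L_{S_P}$.

*Step 1: normalization of the generators.* Suppose that minimal primes $P$ and $P'$ lie in a prime $\mathfrak q$ of height one. Choose maps $B_P\to B_{\mathfrak q}\leftarrow B_{P'}$. The images of $u_P$ and $u_{P'}$ both generate $L_{B_{\mathfrak q}}$, so they differ by a unit of $B_{\mathfrak q}$. Hence the nonzero vectors $\bar v(u_P)$ and $\bar v(u_{P'})$ are proportional. By Reminder 2.1(iii), after multiplying the $u_P$ by units of $R$ we may assume that all the vectors $\bar v(u_P)$ are equal.

Put $S=\prod_PS_P$ and $u=(u_P)$. For a prime $\mathfrak p\ne\mathfrak m$, let $\Sigma_{\mathfrak p}$ be the set of $R$-algebra maps $S\to B_{\mathfrak p}$. For $\alpha,\alpha'\in\Sigma_{\mathfrak p}$ define
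$$c(\alpha,\alpha')=\alpha(u)/\alpha'(u)\in\operatorname{Frac}(B_{\mathfrak p}).$$

*Step 2: we claim that $c(\alpha,\alpha')\in1+\mathfrak n_{\mathfrak p}$.* Suppose first that $\operatorname{ht}\mathfrak p\le1$. Then $c(\alpha,\alpha')$ is a unit of $B_{\mathfrak p}$. Each of $\alpha$ and $\alpha'$ factors through some $S_P$ and extends to $B_P$. By Step 1, $\bar v(\alpha u)=\bar v(\alpha'u)\ne0$, so the unit has residue $1$.

In general, let $R^{sh}$ be the strict henselization of $R_{\mathfrak p}$ with respect to the algebraically closed field $\operatorname{Frac}(B_{\mathfrak p})$. Then
$$S\otimes_RR^{sh}=\prod_{\alpha\in\Sigma_{\mathfrak p}}S_\alpha$$
with each $S_\alpha$ local. By flatness, the minimal primes of $S_\alpha$ lie over minimal primes of $R$. The fibres of $R\to R^{sh}$ have dimension zero, so these primes lie over minimal primes of $R^{sh}$. Thus the image $X_\alpha$ of $\operatorname{Spec}S_\alpha$ in $\operatorname{Spec}R^{sh}$ is a union of irreducible components.

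The sets $X_\alpha$ cover $\operatorname{Spec}R^{sh}$, and $R^{sh}$ satisfies $S_2$. We have $c(\alpha,\alpha')c(\alpha',\alpha'')=c(\alpha,\alpha'')$. By Reminder 2.1(iii), it therefore suffices to treat the case where $X_\alpha\cap X_{\alpha'}$ contains a prime of height at most one.

In that case the local ring $S_\alpha\otimes_{R^{sh}}S_{\alpha'}$ has a prime lying over it. Its contraction $\mathfrak Q$ to $S\otimes_RS$ lies over a prime $\mathfrak q\subset R$ of height at most one. Moreover, $\mathfrak Q$ is contained in the kernel of $(\alpha,\alpha'):S\otimes_RS\to B_{\mathfrak p}$.

Embed $(S\otimes_RS)/\mathfrak Q$ in $B_{\mathfrak q}$, and extend $(\alpha,\alpha')$ to a map $\gamma:B_{\mathfrak q}\to B_{\mathfrak p}$. This is possible because $B_{\mathfrak p}$ is absolutely integrally closed. Then $\alpha=\gamma\delta$ and $\alpha'=\gamma\delta'$ for some $\delta,\delta'\in\Sigma_{\mathfrak q}$. Hence $c(\alpha,\alpha')=\gamma(c(\delta,\delta'))$ lies in $1+\mathfrak n_{\mathfrak p}$.

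*Step 3: descent.* Let $T=(S\otimes_RS)_{\rm red}$, and consider the unit $c=(u\otimes1)/(1\otimes u)$ on $U_T$. Put $c=1$ on any isolated closed points of $\operatorname{Spec}T$. Then $c$ is an element of the total quotient ring of $T$.

By Step 2, applied to each irreducible component, $c$ is integral over $T$ and $c-1$ lies in the Jacobson radical of $T[c]$. The rings $T$ and $T[c]$ agree over $U$, so $\mathfrak m^NT[c]\subseteq T$ for some $N$. For a large power $q$ of $p$, it follows that $c^q=1+(c-1)^q$ belongs to $T$ and takes the value $1$ at every closed point.

The unit $c^q$ satisfies the cocycle identity over $U$ and at the closed points. It therefore satisfies it in $(S\otimes_RS\otimes_RS)_{\rm red}$. Vector bundles on perfect schemes satisfy effective descent for v-covers [4, Theorem 4.1], and the perfection of a finite surjective morphism is such a cover. Thus $c^q$ defines a line bundle on $\operatorname{Spec}R_{\rm perf}$ whose restriction to $U_{\rm perf}$ is the pullback of $L^q$.

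This line bundle is trivial, since $R_{\rm perf}$ is local. Finally, $U_{\rm perf}$ is the inverse limit of copies of $U$ along Frobenius. So $L^{qp^e}$ is trivial for some $e$. $\square$

## 4. Rings of characteristic two

In characteristic two, Frobenius pullback squares a line bundle but does not raise the top cohomological degree of a complex. This allows us to remove the torsion left by Theorem 3.4.

**Theorem 4.1.** *If $R$ has characteristic $2$ and a canonical module of finite G-dimension, then $R$ is quasi-Gorenstein.*

*Proof.* Suppose not. Complete $R$, localize as in Lemma 2.4, and apply Reminder 2.1(v). We may then assume that $R$ is as in Section 3, that $L$ is nontrivial, and that $g=\operatorname{Gdim}\omega\le t-2$, where $t=\operatorname{depth}R$.

Put $G=\operatorname{RHom}(\omega,R)$. Since $D$ has finite injective dimension, the evaluation map gives an isomorphism
$$\omega\otimes D\cong\operatorname{RHom}(G,D).\tag{4.1}$$

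Let $\Phi$ denote derived extension of scalars along Frobenius. The support of $H^j(\Phi D)$ lies in $\bigcup_{i\ge j}\operatorname{Supp}H^i(D)$. So $\Phi D$ is thin and has no cohomology above degree $d-t$.

The complex $X=\Phi D\otimes G$ is also thin. Indeed, $G|_U=L^{-1}$, and $X$ has no cohomology above degree $d-t+g\le d-2$.

Let $W\subseteq U$ be the open set of Cohen–Macaulay points of $U$. Its complement in $\operatorname{Spec}R$ has codimension at least three, so $\Gamma(W,L)=\omega$. On $W$ we have $D=L$ and $X=L^2\otimes L^{-1}=L$. This gives a map $H^0(X)\to\omega$, and hence a map $X\to D$ by Lemma 2.2. By adjunction and (4.1) we obtain
$$\lambda:\Phi D\to\omega\otimes D,$$
which restricts on $W$ to the natural isomorphism $\Phi L\cong L\otimes L$.

Fix a minimal prime $P$. Put $B=B_P$, and take $u$ and $\psi$ as in Lemma 3.2. Consider the two maps
$$\psi^{(2)}:\Phi D\to\Phi B\to B,\qquad \mu:\omega\otimes D\xrightarrow{\psi\iota\otimes\psi}B\otimes B\to B.$$
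Here $\Phi B\to B$ is induced by squaring and $B\otimes B\to B$ by multiplication. After localization at $P$, both $\psi^{(2)}$ and $\mu\lambda$ send $s\otimes1$ to $(s/u)^2$. Since $B$ is torsion-free over $R/P$, they agree on $H^0$. Lemma 2.2 now gives
$$\psi^{(2)}=\mu\lambda.$$

Represent $D$ by a minimal complex of finite free modules. Since $\bar\psi\ne0$, the map $\psi$ sends some basis element to a unit of $B$. The Frobenius pullback of this complex is again minimal, and $\psi^{(2)}$ sends the corresponding basis element to the square of that unit. So the composite of $\psi^{(2)}$ with $B\to k$ is nonzero.

The same is therefore true of $\mu$, and hence of $\psi\iota$. Thus the elements $s\in\omega$ with $s/u\in\mathfrak n_P$ form a proper submodule containing $\mathfrak m\omega$. As $k$ is infinite, some $s\in\omega$ avoids these submodules for all minimal primes $P$. This section generates $L$ at every point of $U$, a contradiction. $\square$

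## 5. Rings of equal characteristic zero

We use the amplitude inequality of Foxby and Iyengar [8, Theorem 3.1] in the following form.

> $(*)$ Let $A'\to A$ be a local homomorphism of finite flat dimension, and let $X$ be an $A'$-complex with finitely generated cohomology modules. If the cohomology of $X\otimes_{A'}A$ is concentrated in an interval of degrees, then so is that of $X$. In particular, $X\otimes_{A'}A=0$ implies $X=0$.

**Lemma 5.1.** *Suppose that some local $\mathbb Q$-algebra has a canonical module of finite G-dimension and is not quasi-Gorenstein. Then there is such a ring which is essentially of finite type over $\mathbb Q$.*

*Proof.* We may assume that the given ring $R$ is a quotient of $A=k[[x_1,\dots,x_n]]$. By Popescu's theorem [13], $A$ is a filtered colimit of smooth $\mathbb Q$-algebras. After localizing these, $A$ is a filtered colimit of regular local rings $A'$, essentially of finite type over $\mathbb Q$, along local maps.

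Let $F$ and $E$ be the minimal free resolutions of $R$ and $\omega$ over $A$. Then $D=\operatorname{Hom}_A(F,A)[n-d]$. The map $\iota$ is represented by a chain map $E\to\operatorname{Hom}_A(F,A)[n-d]$ whose cone has cohomology only in positive degrees. These finitely many matrices and relations descend to some $A'$. Denote the descended complexes by $F'$ and $E'$.

By $(*)$, $F'$ resolves a quotient ring $R_1$ of $A'$, and $E'$ resolves a nonzero module $\omega_1$. Also by $(*)$, the descended cone has cohomology only in positive degrees. So $\omega_1$ is the lowest cohomology of the dualizing complex $\operatorname{Hom}_{A'}(F',A')[n-d]$ of $R_1$. That is, $\omega_1$ is the canonical module of $R_1$.

Since $R$ is the derived tensor product $R_1\otimes_{A'}A$, the local map $R_1\to R$ has finite flat dimension, and $\omega_1\otimes_{R_1}R\cong\omega$ in the derived category. In particular, $\omega_1\not\cong R_1$.

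Finite flat dimension also gives
$$\operatorname{RHom}_{R_1}(\omega_1,R_1)\otimes_{R_1}R\cong\operatorname{RHom}_R(\omega,R).$$
By $(*)$, the complex $\operatorname{RHom}_{R_1}(\omega_1,R_1)$ is bounded. The biduality map of $\omega_1$ becomes that of $\omega$ after base change, so its cone vanishes by $(*)$. Hence $\operatorname{Gdim}\omega_1<\infty$. $\square$

**Theorem 5.2.** *If $R$ contains $\mathbb Q$ and has a canonical module of finite G-dimension, then $R$ is quasi-Gorenstein.*

*Proof.* Suppose not. By Lemmas 5.1 and 2.4, we may assume that $R$ is essentially of finite type over $\mathbb Q$ and critical, that $L$ is nontrivial, and that $(\mathrm P_g)$ holds with $g\le t-2$, where $t=\operatorname{depth}R$.

Write $R=\mathcal S_{\mathfrak P}$ with $\mathcal S$ finitely generated over $\mathbb Z$. Let $\mathcal D$ be a dualizing complex of $\mathcal S$ with $\mathcal D_{\mathfrak P}=D$, and put $\Omega=H^0(\mathcal D)$. After inverting one element outside $\mathfrak P$, we may assume the following.

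(a) The ring $\mathcal S$ satisfies $S_2$, and $H^j(\mathcal D)=0$ unless $0\le j\le d-t$.

(b) The ring $\mathcal S$ and all the modules $H^j(\mathcal D)$ are torsion-free over $\mathbb Z$.

(c) The module $\Omega$ is invertible outside $V(\mathfrak P)$.

(d) The map $\Omega\to\mathcal D$ factors through a bounded complex of finite free modules in degrees $\ge-g$.

All but finitely many prime numbers are nonunits in $\mathcal S/\mathfrak P$. Fix such a prime $p$ and a prime ideal $\mathfrak Q$ minimal over $\mathfrak P+(p)$. Put
$$\mathcal R=\mathcal S_{\mathfrak Q},\qquad \bar R=\mathcal R/p\mathcal R.$$
The ring $\mathcal R$ is equidimensional of dimension $d+1$, and $\mathcal D_{\mathfrak Q}$ is thin. The complex $\bar D=\mathcal D\otimes\bar R$ is dualizing for $\bar R$. By (b),
$$H^j(\bar D)=H^j(\mathcal D)_{\mathfrak Q}/pH^j(\mathcal D)_{\mathfrak Q}.$$
Hence $\bar D$ is thin, $\operatorname{depth}\bar R\ge t$, and $\Omega_{\mathfrak Q}/p\Omega_{\mathfrak Q}$ is the canonical module of $\bar R$. By (c) and (d), $\bar R$ is critical and satisfies $(\mathrm P_g)$.

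If $g=0$, Corollary 3.3 and Nakayama's lemma show that $\Omega_{\mathfrak Q}$ is cyclic. Then $\omega$ is cyclic and faithful, a contradiction. Hence $g\ge1$, and so $t\ge3$.

Put $\mathcal U=\operatorname{Spec}\mathcal R\setminus V(\mathfrak P)$. Its closed subscheme $p=0$ is the punctured spectrum $\bar U$ of $\bar R$. By Theorem 3.4, there is a power $q$ of $p$ such that the line bundle $\mathcal N=(\Omega|_{\mathcal U})^q$ is trivial on $\bar U$.

For every $\mathfrak q\in\mathcal U$ we have
$$\operatorname{depth}\mathcal R_{\mathfrak q}+\operatorname{ht}\big((\mathfrak P+\mathfrak q)/\mathfrak q\big)\ \ge\ \min(2,\operatorname{ht}\mathfrak q)+\max(1,d-\operatorname{ht}\mathfrak q)\ \ge\ 3.$$
By Grothendieck's finiteness theorem [5, 9.5.2], the $\mathcal R$-modules $H^0(\mathcal U,\mathcal N)$ and $H^1(\mathcal U,\mathcal N)$ are therefore finitely generated. Multiplication by $p$ gives an exact sequence
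$$0\to H^0(\mathcal U,\mathcal N)/p\to\bar R\to H^1(\mathcal U,\mathcal N)\xrightarrow{\ p\ }H^1(\mathcal U,\mathcal N)\to H^1(\bar U,\mathcal O).$$
The last term vanishes because $\operatorname{depth}\bar R\ge3$. By Nakayama's lemma, $H^1(\mathcal U,\mathcal N)=0$. Then $H^0(\mathcal U,\mathcal N)/p\cong\bar R$, so $H^0(\mathcal U,\mathcal N)$ is cyclic.

Since $\mathcal U$ is quasi-affine, $\mathcal N$ is generated by its global sections, and so it is trivial. Pulling back along $U\to\mathcal U$, we find that $L^q$ is trivial.

Thus the order of $L$ in $\operatorname{Pic}U$ is a power of $p$ for all but finitely many primes $p$. Using two such primes, we conclude that $L$ is trivial, a contradiction. $\square$

## 6. Characterizations of quasi-Gorenstein rings

Recall that a ring of characteristic $p$ is *F-pure* if its Frobenius endomorphism is a pure homomorphism.

**Theorem 6.1.** *Suppose that $R$ contains a field of characteristic $0$ or $2$, or is F-pure. The following are equivalent.*

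(i) *$R$ is quasi-Gorenstein.*

(ii) *$H^d_{\mathfrak m}(R)$ has finite Gorenstein injective dimension.*

(iii) *The canonical module of $\widehat R$ has finite G-dimension.*

*Proof.* The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) is shown in the proof of [17, Theorem 5.7]. In characteristics $0$ and $2$, Theorems 5.2 and 4.1 give (iii)$\Rightarrow$(i).

Suppose that $R$ is F-pure and satisfies (iii) but not (i). F-purity passes to completions and localizations. So we may assume that $R$ is the critical ring of Lemma 2.4, with $g=\operatorname{Gdim}\omega$. By Theorem 3.4, $L^q$ is trivial for some $q=p^e$.

Purity of the $e$-th Frobenius, applied to a Čech complex of $L$, gives injections
$$H^j(U,L)\hookrightarrow H^j(U,L^q)=H^j(U,\mathcal O).$$
Hence $\operatorname{depth}\omega\ge\operatorname{depth}R$, so $g=0$. By Corollary 3.3, $L$ is trivial, a contradiction. $\square$

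In these cases a canonical module of finite G-dimension is free, so the vanishing of $\operatorname{Ext}^1_R(\omega,\omega)$ and $\operatorname{Ext}^2_R(\omega,\omega)$ asked for in [17, Question 4.7] also holds.

**Corollary 6.2.** *Suppose that $R$ has characteristic $p$ and a canonical module $\omega$ of finite G-dimension. If $(\omega^{\otimes n})^{**}\cong R$ for some $n\ge1$ prime to $p$, then $R$ is quasi-Gorenstein.*

*Proof.* Otherwise, complete $R$ and localize as in Lemma 2.4. The resulting line bundle $L$ is nontrivial and its order divides $n$. This contradicts Theorem 3.4. $\square$

The results above leave two cases of the original question.

**Question 6.3.** Can a critical ring of odd characteristic $p$ have a canonical module of finite positive G-dimension? Its canonical line bundle would be nontrivial of $p$-power order. Can such a ring exist in mixed characteristic? By Theorem 5.2, a ring of mixed characteristic with a dualizing complex and a canonical module of finite G-dimension is at least quasi-Gorenstein at every prime of residue characteristic zero.
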